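\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Comp}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mesh}{\mathcal{T}}
\newcommand{\RM}{\mathit{RM}}
\newcommand{\strain}[1]{\varepsilon(#1)}
\newcommand{\wnorm}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Explicit Korn constants on simplices and guaranteed bounds
       in three-dimensional linear elasticity}
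\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a weighted Korn inequality on simplices and determine its best constant
in every space dimension. It implies a counterpart of the Payne--Weinberger inequality
for the symmetric gradient: on a simplex of diameter $h$ and width $w$, the $L_2$-distance
of a displacement from the rigid motions is at most $h^2/(\sqrt2\,w)$ times the norm
of its strain. The order $h^2/w$ is attained on every simplex. As a result, guaranteed
eigenvalue and error bounds in linear elasticity are available in closed form on arbitrary
tetrahedral meshes.
\end{abstract}

\section{Introduction and model problem}

Payne \& Weinberger \cite{PayneW_60} showed that the Poincar\'e constant of a convex domain
of diameter $h$ is at most $h/\pi$, see also Bebendorf \cite{Bebendorf_03}.
Applied element by element, this estimate is behind most guaranteed error bounds and
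guaranteed lower eigenvalue bounds for the Laplacian. In linear elasticity its role
is taken by the best constants $C_P(T)$ and $C_K(T)$ in the Korn--Poincar\'e inequality
and Korn's second inequality on an element $T$,
\begin{equation} \label{constants}
   \min_{r\in\RM}\|u-r\|_T\le C_P(T)\|\strain{u}\|_T,\qquad
   \min_{W=-W^\top}\|\nabla u-W\|_T\le C_K(T)\|\strain{u}\|_T.
\end{equation}
Here, $\strain{u}$ is the symmetric gradient and $\RM$ the space of rigid motions.
In the plane there are closed-form bounds due to Horgan \& Payne \cite{HorganP_83} and
Costabel \& Dauge \cite{CostabelD_15}. Gallistl \cite{Gallistl_23} and Tran \cite{Tran_24}
derived guaranteed lower bounds for elastic eigenvalues from mixed and hybrid
high-order methods, respectively. Both need numerical values of local Korn constants,
and both take them from the planar theory.
Less is known in three dimensions. Related constants of star-shaped domains have been
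estimated in terms of the eccentricity by Payne \cite{Payne_07}, Dur\'an \cite{Duran_12},
Zsupp\'an \cite{Zsuppan_20}, and Botti \& Mascotto \cite{BottiM_24}.
Individual domains can be treated by verified computation, see Liu \cite{Liu_26} for the
inf-sup constant of rectangular polyhedra. To our knowledge, there has been no bound
for general tetrahedra that shares the virtues of $h/\pi$, namely a small numerical factor
and the correct dependence on the geometry.

We provide such a bound. Every simplex $T\subset\R^n$ of diameter $h_T$ and width $w_T$
satisfies
\begin{equation} \label{main}
   C_P(T)\le \frac{h_T^2}{\sqrt2\,w_T}.
\end{equation}
Rather than passing through the gradient or a right inverse of the divergence,
we measure the strain by its components along the edges of $T$, weighted with
the edge bubbles. The resulting weighted inequality is our main result. It
\begin{itemize} \setlength\itemsep{0em}
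\item has a best constant that does not depend on the simplex, equal to
      $(4+\sqrt{10})/12$ for $n=2$, to $(3+\sqrt6)/6$ for $n=3$, and to $1$ for $n\ge4$,
\item holds with constant $1/k$ when rigid motions are replaced with polynomials of degree $k$,
      which is optimal for $n\ge 4$ and asymptotically optimal for $n=3$, and
\item determines $C_P(T)$ up to a factor smaller than $8$ for every tetrahedron,
      however degenerate.
\end{itemize}
It also improves the planar situation. For a right isosceles triangle we obtain
$C_P(T)\le 0.95\,h_T$, whereas the closed-form value $C_K(T)\le7.318$ in \cite{Tran_24}
gives $C_P(T)\le 2.33\,h_T$. We do not determine the exact values of the
unweighted constants in \eqref{constants}.

Several of our tools are known. The weighted edge tensors are the stress bubbles of
Hu \& Zhang and Hu \cite{HuZ_15,Hu_15}. For scalar functions, the corresponding weighted norms
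and their relation to orthogonal polynomials were used by Braess \& Schwab \cite{BraessS_00}.
The description of orthogonal polynomials by Bernstein coefficients goes back to
Derriennic \cite{Derriennic_85} and Peters \& Reif \cite{PetersR_00}.
The new step is a permutation argument for the coefficients of vector fields.
The projection that it employs is of the type known from Hoeffding decompositions of urn
sequences, cf.~\cite{Peccati_04}.
Since the method of \cite{Tran_24} requires the second constant in \eqref{constants}, we also
show that $C_K(T)\le 7.5\,h_T/r_T$ for tetrahedra with inradius $r_T$. That proof follows the
established route through a weighted Poincar\'e inequality \cite{Duran_12,Zsuppan_20},
and we only contribute the numbers.

{\bf Model problem.}
Let $\Omega\subset\R^3$ be a Lipschitz polyhedron. The essential boundary conditions are
encoded in a closed space $V$ with $H^1_0(\Omega;\R^3)\subset V\subset H^1(\Omega;\R^3)$.
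This covers any combination of clamped, sliding, simply supported and free boundary parts.
Given Lam\'e parameters $\mu>0$ and $\lambda\ge0$, we set
$\CC\xi:=2\mu\xi+\lambda\tr(\xi)\id$, $\Comp:=\CC^{-1}$, and
$a(u,v):=(\CC\strain{u},\strain{v})_\Omega$. The source and eigenvalue problems
seek $u\in V$ with
\begin{subequations}
\begin{alignat}{2}
   a(u,v)&=(f,v)_\Omega\quad&&\forall v\in V, \label{source}\\
   a(u,v)&=\Lambda\,(u,v)_\Omega\quad&&\forall v\in V, \label{evp}
\end{alignat}
\end{subequations}
respectively. The eigenvalues $0\le\Lambda_1\le\Lambda_2\le\ldots$ are repeated according to
multiplicity. The aim is to bound the error of an approximation to \eqref{source} from above and
the eigenvalues of \eqref{evp} from below, without any unknown constant.

{\bf Overview.}
Section~\ref{sec_frame} introduces the weighted strain norm, splits it according to polynomial
degrees (Lemma~\ref{la_orth}), and expresses each contribution by Bernstein coefficients
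(Lemma~\ref{la_Bern}). Section~\ref{sec_weighted} is the core of the paper.
Proposition~\ref{prop_degree} gives the estimate for a fixed degree,
Proposition~\ref{prop_opt} examines its sharpness, and Theorem~\ref{thm_weighted} combines them.
In Section~\ref{sec_const} we derive two-sided bounds for $C_P(T)$ (Theorem~\ref{thm_CP})
and $C_K(T)$ (Theorem~\ref{thm_CK}). The consequences for the model problem are stated in
Section~\ref{sec_bounds}, and Section~\ref{sec_ex} lists the constants of some common elements.

No generic constants occur in this paper.

\section{Analytical framework} \label{sec_frame}

This section reduces the weighted inequality to a sequence of algebraic problems, one for each
polynomial degree. The splitting is the subject of \S\ref{sec_not}, and the algebraic
form is derived in \S\ref{sec_Bern}.

\subsection{Notation, spaces and edge operators} \label{sec_not}

Let $T\subset\R^n$, $n\ge2$, be a simplex with vertices $x_i$ and barycentric coordinates
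$\lambda_i$, $i\in I:=\{0,\ldots,n\}$. Its barycenter is $x_T$, its diameter is $h_T$, and its
width $w_T$ is the smallest distance between two parallel hyperplanes that enclose $T$. We write
\[
   y_i:=x_i-x_T,\qquad t_{ij}:=x_j-x_i,\qquad \partial_{ij}:=t_{ij}\cdot\nabla,\qquad
   J_T:=\sum_{i\in I}y_iy_i^\top,
\]
and denote by $\varrho_T>0$ the square root of the smallest eigenvalue of $J_T$.
The space of symmetric $n\times n$ matrices is $\Sym$, with Frobenius norm $|\cdot|$, and
$\RM:=\{x\mapsto b+Wx;\; b\in\R^n,\ W=-W^\top\}$.
The $L_2$-inner product and norm on a set $\omega$ are $(\cdot,\cdot)_\omega$ and
$\|\cdot\|_\omega$. Up to and including Section~\ref{sec_const} we omit the index
when $\omega=T$.

The polynomials of degree at most $k$ with values in $\R$, $\R^n$ or $\Sym$ form the spaces
$P^k(T)$, $P^k(T;\R^n)$, $P^k(T;\Sym)$, which are $\{0\}$ for $k=-1$. The corresponding
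$L_2$-projection is $\Pi^k$. Let $V_d$ be the orthogonal complement of $P^{d-1}(T)$ in $P^d(T)$.
Any $u\in L_2(T;\R^n)$ has the expansion
\[
   u=\sum_{d\ge0}u^{(d)},\qquad u^{(d)}:=\Pi^du-\Pi^{d-1}u\in V_d^n,
\]
and this expansion remains orthogonal after multiplication by the constant matrix $J_T^{1/2}$.
For $\xi,\chi\in L_2(T;\Sym)$ we define the weighted inner product and norm
\[
   [\xi,\chi]:=\sum_{i<j}\int_T\lambda_i\lambda_j\,
   (t_{ij}\cdot\xi t_{ij})(t_{ij}\cdot\chi t_{ij})\,dx,\qquad
   \wnorm{\xi}:=[\xi,\xi]^{1/2}.
\]

\begin{lemma} \label{la_geo}
We have $w_T/\sqrt2\le\varrho_T\le\sqrt{n+1}\,w_T/2$, and
$\wnorm{\xi}\le\frac12h_T^2\|\xi\|$ for any $\xi\in L_2(T;\Sym)$.
\end{lemma}

\begin{proof}
For a unit vector $b$, two of the numbers $b\cdot y_i$ differ by at least $w_T$.
Therefore $b\cdot J_Tb\ge w_T^2/2$. For the other estimates recall that a probability
distribution on an interval of length $\ell$ has variance at most $\ell^2/4$.
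The quantity $b\cdot J_Tb/(n+1)$ is the variance of the numbers $b\cdot x_i$ with equal
probabilities. Selecting for $b$ the direction of the width gives the upper bound for $\varrho_T$.
With probabilities $\lambda_i$ and any $b\in\R^n$, the variance is
\[
   \sum_{i<j}\lambda_i\lambda_j(b\cdot t_{ij})^2\le\tfrac14h_T^2|b|^2.
\]
We apply this to the rows of $\xi$ and use that
$(t_{ij}\cdot\xi t_{ij})^2\le h_T^2|\xi t_{ij}|^2$.
\end{proof}

The vector field $\lambda_i\lambda_jt_{ij}$ vanishes on the faces opposite to $x_i$ and $x_j$,
and is tangential to all other faces. Consequently,
\begin{equation} \label{ibp}
   (\lambda_i\lambda_j\,p,\partial_{ij}v)=-(\partial_{ij}(\lambda_i\lambda_j\,p),v)
   \quad\forall p,v\in H^1(T).
\end{equation}
The edge operator $L_{ij}p:=-\partial_{ij}(\lambda_i\lambda_j\partial_{ij}p)$ is thus symmetric
on polynomials. It maps every $P^d(T)$ into itself, and so $L_{ij}V_d\subset V_d$.

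\begin{lemma} \label{la_orth}
Any $u\in H^1(T;\R^n)$, $k\ge0$, and $\xi\in P^{k-1}(T;\Sym)$ satisfy
\[
   \sum_{d>k}\wnorm{\strain{u^{(d)}}}^2\le\wnorm{\strain{u}-\xi}^2.
\]
\end{lemma}

\begin{proof}
Let $z\in V_d^n$ with $d>k$. Since $t_{ij}\cdot\strain{u}t_{ij}=\partial_{ij}(u\cdot t_{ij})$
and $L_{ij}(z\cdot t_{ij})\in V_d$, relation \eqref{ibp} shows that
\[
   [\strain{u},\strain{z}]=\sum_{i<j}\bigl(u\cdot t_{ij},L_{ij}(z\cdot t_{ij})\bigr)
   =[\strain{u^{(d)}},\strain{z}].
\]
In particular, the spaces $\varepsilon(V_d^n)$ are mutually orthogonal with respect
to $[\cdot,\cdot]$. Furthermore, $[\xi,\strain{z}]=0$ by \eqref{ibp} because
$\partial_{ij}(\lambda_i\lambda_j\,t_{ij}\cdot\xi t_{ij})\in P^k(T)$.
Hence $\strain{u^{(d)}}$ is the orthogonal projection of $\strain{u}-\xi$ onto
$\varepsilon(V_d^n)$, and the statement is Bessel's inequality.
\end{proof}

\subsection{Bernstein coefficients of orthogonal polynomials} \label{sec_Bern}

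Greek letters $\alpha,\beta,\gamma$ denote multi-indices in $\mathbb{N}_0^I$, and $e_i$ are the
unit multi-indices. Factorials and binomial coefficients of multi-indices are products over the
components. The Bernstein polynomials
$B_\beta:=\frac{|\beta|!}{\beta!}\prod_i\lambda_i^{\beta_i}$ with $|\beta|=d$ are a basis of
$P^d(T)$. We abbreviate
\[
   \kappa_d:=|T|\,\frac{n!\,(d!)^2}{(n+2d)!}.
\]
The next result is essentially known \cite{Derriennic_85,PetersR_00}. We include the short proof.

\begin{lemma} \label{la_Bern}
Let $d\ge1$. A polynomial $p=\sum_{|\beta|=d}p_\beta B_\beta$ belongs to $V_d$ if and only if
\begin{equation} \label{top}
   \sum_{i\in I}(\gamma_i+1)\,p_{\gamma+e_i}=0\quad\text{for all}\ |\gamma|=d-1.
\end{equation}
In this case $(p,B_\alpha)=\kappa_dp_\alpha$ for $|\alpha|=d$, and for $i\neq j$
\begin{equation} \label{Bern_norms}
\begin{split}
   \|p\|^2&=\kappa_d\sum_{|\beta|=d}p_\beta^2,\\
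   \int_T\lambda_i\lambda_j(\partial_{ij}p)^2\,dx
   &=\kappa_d\sum_{|\gamma|=d-1}(\gamma_i+1)(\gamma_j+1)(p_{\gamma+e_j}-p_{\gamma+e_i})^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{top} and set $m_\gamma:=\sum_{|\beta|=d}\binom\beta\gamma p_\beta$.
Then $m_\gamma=p_\gamma$ for $|\gamma|=d$, and \eqref{top} means that $m_\gamma=0$ for
$|\gamma|=d-1$. The identity
$\sum_i(\gamma_i+1)\binom{\beta}{\gamma+e_i}=(d-|\gamma|)\binom\beta\gamma$
extends this to all $|\gamma|<d$.
The formula $\int_T\prod_i\lambda_i^{\alpha_i}dx=|T|\,n!\,\alpha!/(n+|\alpha|)!$
and Vandermonde's identity give
\[
   (B_\alpha,B_\beta)=\kappa_d\binom{\alpha+\beta}{\alpha}
   =\kappa_d\sum_{|\gamma|\le d}\binom\alpha\gamma\binom\beta\gamma\qquad(|\alpha|=|\beta|=d).
\]
It follows that
$(p,B_\alpha)=\kappa_d\sum_\gamma\binom\alpha\gamma m_\gamma=\kappa_dp_\alpha$.
Since $d\,B_\gamma=\sum_i(\gamma_i+1)B_{\gamma+e_i}$ for $|\gamma|=d-1$, another application of
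\eqref{top} yields $p\in V_d$. The solutions of \eqref{top} form a space of dimension at least
$\dim P^d(T)-\dim P^{d-1}(T)$, so they exhaust $V_d$.

The first identity in \eqref{Bern_norms} is now clear. For the second we combine
\begin{align*}
   \partial_{ij}p&=d\sum_{|\gamma|=d-1}(p_{\gamma+e_j}-p_{\gamma+e_i})B_\gamma,\qquad
   \lambda_i\lambda_jB_\gamma=\frac{(\gamma_i+1)(\gamma_j+1)}{d(d+1)}B_{\gamma+e_i+e_j},
\end{align*}
and $-\partial_{ij}B_{\gamma+e_i+e_j}=(d+1)(B_{\gamma+e_j}-B_{\gamma+e_i})$ to find that
\[
   L_{ij}p=\sum_{|\gamma|=d-1}(\gamma_i+1)(\gamma_j+1)
   (p_{\gamma+e_j}-p_{\gamma+e_i})(B_{\gamma+e_j}-B_{\gamma+e_i}).
\]
Testing with $p$ and using \eqref{ibp} completes the proof.
\end{proof}

For a vector field $u=\sum_{|\beta|=d}U_\beta B_\beta$ with $U_\beta\in\R^n$ we use the
components $U^m_\beta:=U_\beta\cdot y_m$, $m\in I$. The map $b\mapsto(b\cdot y_m)_{m\in I}$
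is a bijection from $\R^n$ onto the tuples with zero sum. The fields $u\in V_d^n$ therefore
correspond to the arrays $U=(U^m_\beta)$ with
\begin{equation} \label{adm}
   \sum_{m\in I}U^m_\beta=0\quad(|\beta|=d),\qquad
   \sum_{i\in I}(\gamma_i+1)\,U^m_{\gamma+e_i}=0\quad(|\gamma|=d-1,\ m\in I).
\end{equation}
We call such arrays admissible. As $t_{ij}=y_j-y_i$, Lemma~\ref{la_Bern} implies that
\begin{equation} \label{reduction}
   \|J_T^{1/2}u\|^2=\kappa_d\,\cM(U),\qquad\wnorm{\strain{u}}^2=\kappa_d\,\cE(U)
   \qquad\forall u\in V_d^n,
\end{equation}
where
\begin{align*}
   \cM(U)&:=\sum_{|\beta|=d}\sum_{m\in I}(U^m_\beta)^2,\\
   \cE(U)&:=\sum_{|\gamma|=d-1}\sum_{i<j}(\gamma_i+1)(\gamma_j+1)
   \bigl(U^i_{\gamma+e_i}+U^j_{\gamma+e_j}-U^j_{\gamma+e_i}-U^i_{\gamma+e_j}\bigr)^2.
\end{align*}
The expression that is squared in $\cE(U)$ equals
$(U_{\gamma+e_j}-U_{\gamma+e_i})\cdot t_{ij}$.
Note that \eqref{adm}, $\cM$ and $\cE$ do not involve the geometry of $T$.

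\section{A sharp weighted Korn inequality} \label{sec_weighted}

By \eqref{reduction} we have to study the numbers
\[
   \theta_d:=\min\{\cE(U)/\cM(U);\; U\neq0\ \text{admissible of degree}\ d\},\qquad d\ge2,
\]
which only depend on $d$ and $n$. We first bound them from below and then construct
extremal arrays.

\subsection{The estimate for a fixed degree}

\begin{prop}[lower bound] \label{prop_degree}
We have $\theta_d\ge d-1$ for all $d\ge2$. If $u\in V_1^n$ has a symmetric gradient matrix,
then $\cE(U)\ge2\cM(U)$.
\end{prop}

\begin{proof}
Let $U$ be admissible of degree $d\ge1$. The idea is to treat the component index $m$ on the same
footing as the $d$ indices that make up $\beta$.

{\bf 1.} For a tuple $\mathbf a=(a_1,\ldots,a_\ell)\in I^\ell$ we set
$\beta(\mathbf a):=e_{a_1}+\ldots+e_{a_\ell}$ and $\omega(\mathbf a):=\beta(\mathbf a)!$.
This weight is invariant under permutations of the tuple. It satisfies
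\begin{equation} \label{weights}
   \omega(\mathbf a,i)=\omega(\mathbf a)\,(\beta(\mathbf a)_i+1),\qquad
   \sum_{\mathbf a\in I^\ell}\omega(\mathbf a)F(\beta(\mathbf a))=\ell!\sum_{|\beta|=\ell}F(\beta)
\end{equation}
for any function $F$, since $\ell!/\beta!$ tuples give rise to the same $\beta$.
On the real arrays indexed by $I^{d+1}=I^d\times I$ we consider the Hilbert norms
\[
   |X|_1^2:=\sum_{\mathbf a\in I^d}\sum_{m\in I}\omega(\mathbf a,m)X(\mathbf a,m)^2,\qquad
   |X|_0^2:=\sum_{\mathbf a\in I^d}\sum_{m\in I}\omega(\mathbf a)X(\mathbf a,m)^2.
\]
By \eqref{weights}, $|X|_1\ge|X|_0$. Let $\cN$ be the span of all arrays that are independent of
at least one of their $d+1$ indices, and let $P$ be the projection onto the
$|\cdot|_1$-orthogonal complement of $\cN$. Permutations of the $d+1$ index positions preserve
$|\cdot|_1$ and $\cN$. They therefore commute with $P$.

{\bf 2.} From now on, $X(\mathbf a,m):=U^m_{\beta(\mathbf a)}$. This array is symmetric in its
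first $d$ indices. By \eqref{adm} and \eqref{weights},
\[
   \sum_{m\in I}X(\mathbf a,m)=0,\qquad
   \sum_{i\in I}\omega(\mathbf b,i)X(\mathbf b,i,m)=0\qquad
   (\mathbf a\in I^d,\ \mathbf b\in I^{d-1}).
\]
Together with the symmetry, these relations say that $X$ is orthogonal to $\cN$ with respect to
$|\cdot|_0$. Since $X-PX\in\cN$, we conclude that
\begin{equation} \label{step_mass}
   |PX|_1^2\ge|PX|_0^2\ge|X|_0^2=d!\,\cM(U).
\end{equation}

{\bf 3.} For $\ell=1,\ldots,d+1$ let $X_\ell$ be the array obtained from $X$ by interchanging the
index positions $\ell$ and $d+1$. In other words, $X_\ell$ carries the component index at position
$\ell$ and is symmetric in the others. We define
\[
   E(\mathbf b,i,j):=X(\mathbf b,i,i)+X(\mathbf b,j,j)-X(\mathbf b,i,j)-X(\mathbf b,j,i)
   \qquad(\mathbf b\in I^{d-1},\ i,j\in I).
\]
This array is symmetric in $i,j$ and vanishes for $i=j$, so that \eqref{weights} gives
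$|E|_1^2=2\,(d-1)!\,\cE(U)$. The first two terms of $E$ belong to $\cN$ and the last two are
$-X_{d+1}$ and $-X_d$. Hence
\begin{equation} \label{step_energy}
   2\,(d-1)!\,\cE(U)\ge|PE|_1^2=|PX_d+PX_{d+1}|_1^2.
\end{equation}

{\bf 4.} A permutation of the index positions permutes $PX_1,\ldots,PX_{d+1}$ accordingly.
These $d+1$ vectors thus have the same length $|PX|_1$, and any two of them have the same
inner product $s$. We deduce from
\[
   0\le|PX_1+\ldots+PX_{d+1}|_1^2=(d+1)|PX|_1^2+d(d+1)s
\]
that $s\ge-|PX|_1^2/d$. With \eqref{step_energy} and \eqref{step_mass} this leads to
\[
   2\,(d-1)!\,\cE(U)\ge2|PX|_1^2+2s\ge2\Bigl(1-\frac1d\Bigr)d!\,\cM(U),
\]
that is, $\cE(U)\ge(d-1)\cM(U)$.

Finally, let $d=1$ and $u(x)=A(x-x_T)$ with $A\in\Sym$. Then $X(i,m)=y_m\cdot Ay_i$ and
$X_1=X_2$. Estimates \eqref{step_energy} and \eqref{step_mass} give $2\cE(U)\ge4\cM(U)$.
\end{proof}

\subsection{Extremal fields and the best constant}

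\begin{prop}[sharpness] \label{prop_opt}
(i) If $n\ge4$, then $\theta_d=d-1$ for all $d\ge2$.

(ii) If $n=3$, then $\theta_d\le d$ for all $d\ge2$, and $\theta_2=6-2\sqrt6$.

(iii) If $n=2$, then $\theta_2=8-2\sqrt{10}$.
\end{prop}

\begin{proof}
For $|\beta|=\ell$ we set $q^\ell_\beta:=(-1)^{\beta_0}\binom{\ell}{\beta_0}$ if
$\beta_0+\beta_1=\ell$, and $q^\ell_\beta:=0$ otherwise. These coefficients satisfy
\eqref{top} with $d=\ell$, because $(a+1)\binom{\ell}{a+1}=(\ell-a)\binom\ell a$.

{\bf Proof of (i).}
Let $(W_{ml})_{m,l\in I}$ be the skew-symmetric matrix with $W_{23}=W_{34}=W_{42}=1$ and zero
entries outside $\{2,3,4\}^2$. Its row and column sums vanish. We define
\[
   U^m_{\alpha+e_l}:=q^{d-1}_\alpha\,W_{ml}\qquad
   (\alpha_0+\alpha_1=|\alpha|=d-1,\ l\ge2),
\]
and all the other entries as zero. This array is admissible. Indeed, the first relation in
\eqref{adm} is due to the column sums. The second is due to the row sums if
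$\gamma_0+\gamma_1=d-1$, to \eqref{top} for $q^{d-1}$ if $\gamma_0+\gamma_1=d-2$,
and is trivial otherwise.

The pair $(i,j)=(0,1)$ does not contribute to $\cE(U)$ since $U^0=U^1=0$. The pairs with
$i,j\ge2$ do not contribute either, by the skew-symmetry of $W$. If $i\le1<j$, then
$U^j_\beta\neq0$ requires $\beta_j=0$, so the contribution is
$\sum_\beta\beta_i(U^j_\beta)^2$. As $\beta_0+\beta_1=d-1$ on the support of $U$, summation
gives $\cE(U)=(d-1)\cM(U)$. Together with Proposition~\ref{prop_degree} this proves (i).

{\bf Proof of (ii).}
The array with $U^2:=q^d$, $U^3:=-q^d$, $U^0:=U^1:=0$ is admissible. Again only the pairs
$i\le1<j$ contribute, and $\cE(U)=d\,\cM(U)$.

To compute $\theta_2$ we choose the tetrahedron with vertices $v\in\{\pm1\}^3$, $v_1v_2v_3=1$.
Then $J_T=4\id$, and the edge midpoints are $\pm g_m$ with the Cartesian unit vectors
$g_1,g_2,g_3$. We attach the coefficient $U_{e_i+e_j}\in\R^3$ to the point $(x_i+x_j)/2$ and write
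the coefficients at $\pm g_m$ as $S_m\pm D_m$, with vectors $S_m=(S_{ml})_l$ and $D_m=(D_{ml})_l$.
The midpoints next to a vertex $v$ are $v_mg_m$. Condition \eqref{top} says that $S_m,D_m$ are
arbitrary and that the coefficient at $v$ is $-\frac12\sum_m(S_m+v_mD_m)$.
The functions $1,v_1,v_2,v_3$ are orthogonal on the set of vertices. Therefore,
\begin{equation} \label{mass3}
   N:=\tfrac14\cM(U)=2\sum_m|S_m|^2+\Bigl|\sum_mS_m\Bigr|^2+3\sum_m|D_m|^2.
\end{equation}
Consider the terms of $\cE(U)$ where $\gamma$ corresponds to the vertex $v$. The three edges
through $v$ have weight $2$ and edge vectors $\pm2(v-v_mg_m)$. The other three have weight $1$ and
edge vectors $\pm2(v_mg_m-v_lg_l)$. With $Y_{ml}:=v_l(S_{ml}+v_mD_{ml})$, these six terms add up to
$4\Phi(Y)$, where
\[
   \Phi(Y):=2\sum_m\Bigl(\sum_{l\neq m}
   \bigl(Y_{ml}+\tfrac12(Y_{1l}+Y_{2l}+Y_{3l})\bigr)\Bigr)^2
   +\sum_{m<l}(Y_{mm}+Y_{ll}-Y_{ml}-Y_{lm})^2.
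\]
Since $v_1v_2v_3=1$, we can write $Y=Y^0+v_1Y^1+v_2Y^2+v_3Y^3$ with
\[
   Y^0=\diag(D_{11},D_{22},D_{33}),\qquad
   Y^3=\begin{pmatrix}0&D_{12}&S_{13}\\D_{21}&0&S_{23}\\0&0&S_{33}\end{pmatrix}
   =:\begin{pmatrix}0&p&s_1\\p'&0&s_2\\0&0&s_3\end{pmatrix},
\]
and $Y^1,Y^2$ are obtained from $Y^3$ by cyclic permutation of the indices. Summation over the
vertices gives $\cE(U)=16\sum_{\ell=0}^3\Phi(Y^\ell)$. The four matrices contain disjoint groups of
unknowns, and \eqref{mass3} splits in the same way. Thus $\theta_2/4$ is the smallest value
of $\Phi/N$ within the groups of $Y^0$ and $Y^3$.

For the first group,
$\Phi(Y^0)=\frac32\sum_{m<l}(D_{mm}+D_{ll})^2\ge\frac32\sum_mD_{mm}^2=N/2$.
For the second one we abbreviate $s:=s_1+s_2+s_3$ and have
\begin{align*}
   \Phi(Y^3)&=\tfrac12(3p+2s_1+s)^2+\tfrac12(3p'+2s_2+s)^2+\tfrac32(p+p')^2
   +(s_3-s_1)^2+(s_3-s_2)^2,\\
   N&=2(s_1^2+s_2^2+s_3^2)+s^2+3(p^2+p'^2).
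\end{align*}
Both forms are invariant under the exchange of $(p,s_1)$ and $(p',s_2)$, so even and odd parts
decouple. In the even case $p'=p$, $s_2=s_1$, the form $3\Phi-N$ in the variables
$(s_1,s_3,p)$ has the matrix
\[
   \begin{pmatrix}46&4&36\\4&6&9\\36&9&39\end{pmatrix}
\]
with leading principal minors $46$, $260$, $1230$. Hence $\Phi/N>1/3$.
In the odd case $p'=-p$, $s_2=-s_1$, $s_3=0$, we find $\Phi=6s_1^2+12s_1p+9p^2$ and
$N=4s_1^2+6p^2$. The minimum of this quotient is $(3-\sqrt6)/2<1/3$,
and $\theta_2=6-2\sqrt6$ follows.

{\bf Proof of (iii).}
We use complex numbers and the triangle with vertices $1,\zeta,\zeta^2$, where
$\zeta:=\exp(2\pi\mathrm i/3)$. Then $J_T=\frac32\id$. We write the coefficient at the midpoint
opposite to $\zeta^m$ as $A_0+A_1\zeta^m+A_2\zeta^{2m}$ with arbitrary
$A_\ell=a_\ell+\mathrm ib_\ell$. By \eqref{top}, the coefficient at $\zeta^m$ is
$-A_0+\frac12(A_1\zeta^m+A_2\zeta^{2m})$. The terms of $\cE(U)$ where $\gamma$ corresponds to the
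vertex $1$ add up to
\[
   4\bigl(-3a_0+\tfrac34a_1+\tfrac94a_2\bigr)^2
   +12\bigl(b_0-\tfrac54b_1+\tfrac14b_2\bigr)^2+9(a_1-a_2)^2.
\]
By rotation, those of the vertex $\zeta^m$ result from replacing $(A_0,A_1,A_2)$ with
$(\zeta^{-m}A_0,A_1,\zeta^mA_2)$. Summation over $m$ yields
\begin{align*}
   \tfrac23\cE(U)&=48|A_0|^2-60\Re(A_0A_2)+30|A_2|^2+\tfrac{45}2a_1^2+\tfrac{75}2b_1^2,\\
   \tfrac23\cM(U)&=6|A_0|^2+\tfrac{15}4\bigl(|A_1|^2+|A_2|^2\bigr).
\end{align*}
The eigenvalues of $\cE$ relative to $\cM$ are $6$, $10$, and $8\pm2\sqrt{10}$.
\end{proof}

We are now in a position to prove the main result. It involves the constants $c_n:=1/\theta_2$,
that is,
\[
   c_2=\frac{4+\sqrt{10}}{12},\qquad c_3=\frac{3+\sqrt6}{6},\qquad c_n=1\quad(n\ge4).
\]

\begin{theorem}[weighted Korn inequality] \label{thm_weighted}
Let $T\subset\R^n$ be a simplex and $u\in H^1(T;\R^n)$.

(i) We have
\[
   \min_{r\in\RM}\|J_T^{1/2}(u-r)\|^2
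   \le c_n\sum_{i<j}\int_T\lambda_i\lambda_j\,(t_{ij}\cdot\strain{u}t_{ij})^2\,dx.
\]
On every simplex, equality holds for a polynomial field of degree two.

(ii) Any $k\ge1$ and $\xi\in P^{k-1}(T;\Sym)$ satisfy
\[
   \|J_T^{1/2}(u-\Pi^ku)\|^2\le\frac1k\,\wnorm{\strain{u}-\xi}^2.
\]
The constant $1/k$ is optimal for $n\ge4$. For $n=3$ it cannot be reduced below $1/(k+1)$.
\end{theorem}

\begin{proof}
By \eqref{reduction} and Proposition~\ref{prop_degree},
\[
   \|J_T^{1/2}(u-\Pi^ku)\|^2=\sum_{d>k}\|J_T^{1/2}u^{(d)}\|^2
   \le\sum_{d>k}\frac1{\theta_d}\wnorm{\strain{u^{(d)}}}^2
   \le\frac1k\sum_{d>k}\wnorm{\strain{u^{(d)}}}^2,
\]
and Lemma~\ref{la_orth} gives the estimate in (ii).
For (i) we select $r:=u^{(0)}+W(x-x_T)$, where $W$ is the skew-symmetric part of
$\nabla u^{(1)}$. Then $u-r$ has no component of degree zero, and its component of degree one
has a symmetric gradient matrix. Proposition~\ref{prop_degree} shows that $\cE\ge2\cM$ for this
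component and for all degrees $d\ge3$, while $\theta_2<2$ by Proposition~\ref{prop_opt}.
The same summation, now with Lemma~\ref{la_orth} for $k=0$, proves the inequality.

A field in $V_d^n$ is orthogonal to $P^{d-1}(T;\R^n)$ with respect to $(J_T\cdot,\cdot)$.
The statements on optimality therefore follow by inserting the minimizers that belong to
$\theta_2$ and $\theta_{k+1}$, and by Proposition~\ref{prop_opt}.
\end{proof}

\noindent
{\bf Remark.}
\emph{On the regular tetrahedron from the proof of Proposition~\ref{prop_opt}(ii), with
Cartesian coordinates $(x,y,z)$, an extremal field in (i) is the saddle-shaped bending mode
$u=(y/3-xz,\ yz-x/3,\ \sqrt{2/3}\,(x^2-y^2))^\top$.}

\section{Explicit constants} \label{sec_const}

\subsection{The Korn--Poincar\'e inequality}

We remove the weights and check that this does not spoil the dependence on the shape.

\begin{theorem}[Korn--Poincar\'e constant] \label{thm_CP}
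Every simplex $T\subset\R^n$ satisfies
\begin{equation} \label{CP}
   \frac1{\sqrt{6(n+3)(n+4)}}\,\frac{h_T^2}{\varrho_T}\le C_P(T)
   \le\frac{\sqrt{c_n}}2\,\frac{h_T^2}{\varrho_T}\le\frac{h_T^2}{\sqrt2\,w_T}.
\end{equation}
Furthermore, for $k\ge1$ and $u\in H^1(T;\R^n)$,
\begin{equation} \label{Jackson}
   \varrho_T\|u-\Pi^ku\|\le\|J_T^{1/2}(u-\Pi^ku)\|
   \le\frac{h_T^2}{2\sqrt k}\,\|\strain{u}-\Pi^{k-1}\strain{u}\|.
\end{equation}
\end{theorem}

\begin{proof}
All the upper bounds follow from Theorem~\ref{thm_weighted}, Lemma~\ref{la_geo}, and
$\varrho_T|b|\le|J_T^{1/2}b|$ for $b\in\R^n$.

For the lower bound we number the vertices so that $|t_{01}|=h_T$. Let $t:=t_{01}/h_T$, and let
$b$ be a unit eigenvector of $J_T$ for the eigenvalue $\varrho_T^2$. With $y:=x-x_T$ we consider
\[
   u:=(t\cdot y)^2\,b-2(t\cdot y)(b\cdot y)\,t,\qquad
   \strain{u}=-2(b\cdot y)\,tt^\top.
\]
The function $b\cdot y\in V_1$ has the Bernstein coefficients $b\cdot y_i$, so that
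$\|\strain{u}\|^2=4\kappa_1\varrho_T^2$ by \eqref{Bern_norms}.
By Lemma~\ref{la_Bern}, the polynomial $q:=B_{2e_0}-2B_{e_0+e_1}+B_{2e_1}$ belongs to $V_2$,
satisfies $\|q\|^2=6\kappa_2$, and
\[
   \int_Tu\,q\,dx=\kappa_2\,(U_{2e_0}-2U_{e_0+e_1}+U_{2e_1})
   =\frac{\kappa_2}2\,\partial_{01}^2u=\kappa_2h_T^2\,\bigl(b-2(b\cdot t)t\bigr).
\]
The vector $b-2(b\cdot t)t$ has length one. Since $q$ is orthogonal to $P^1(T)$, the
Cauchy--Schwarz inequality gives $\|u-r\|^2\ge\kappa_2h_T^4/6$ for any $r\in\RM$.
It remains to note that $\kappa_2/\kappa_1=4/((n+3)(n+4))$.
\end{proof}

For tetrahedra, \eqref{CP} implies $0.062\,h_T^2/\varrho_T\le C_P(T)\le0.477\,h_T^2/\varrho_T$.
The factor $k^{-1/2}$ in \eqref{Jackson} is inherited from the weighted inequality.
Without weights the asymptotic order is $k^{-1}$, as is seen by combining \cite{BraessS_00}
with Korn's second inequality, but this comes at the price of the factor $C_K(T)$.

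\subsection{Korn's second inequality}

We need the weighted form of the Payne--Weinberger inequality \cite{ChuaW_06,FeroneNT_12}:
if $D$ is a bounded convex domain of diameter $h$ and $\phi$ is a positive power of a positive
concave function on $D$, then every Lipschitz function $p$ satisfies
\begin{equation} \label{PW}
   \min_{c\in\R}\int_D(p-c)^2\phi\,dx\le\frac{h^2}{\pi^2}\int_D|\nabla p|^2\phi\,dx.
\end{equation}

\begin{theorem}[Korn constant] \label{thm_CK}
Every tetrahedron $T$ with inradius $r_T$ satisfies
\[
   \frac1{21}\,\frac{h_T}{r_T}\le C_K(T)\le\frac{15}2\,\frac{h_T}{r_T}.
\]
\end{theorem}

\begin{proof}
The reciprocals of the four heights of $T$ add up to $1/r_T$, hence $w_T\le4r_T\le h_T$.
Inequality \eqref{PW} with $\phi=1$ gives $C_P(T)\le C_K(T)h_T/\pi$. The lower bound then
follows from \eqref{CP}, $\varrho_T\le w_T\le 4r_T$, and $\pi/(4\sqrt{252})>1/21$.
We prove the upper bound in three steps.

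{\bf 1.} Let $z$ be the incenter, $\delta:=\dist(\cdot,\partial T)$, and $s:=\delta/r_T\in[0,1]$.
The function $s$ is concave, and affine on each of the four tetrahedra that join $z$ with a face.
It satisfies $(x-z)\cdot\nabla s=s-1$ and $|x-z|\le(1-s)h_T$.
The field $F:=-2s(1+3s)(x-z)$ vanishes on $\partial T$, and $\div F=2+4s-30s^2$.
For a Lipschitz function $p$, integration by parts and Young's inequality show that
\[
   \int_Tp^2\div F\,dx=-2\int_Tp\,F\cdot\nabla p\,dx
   \le\int_Tp^2(1-s)^2(1+3s)^2\,dx+4h_T^2\|s\nabla p\|^2.
\]
Since $\div F-(1-s)^2(1+3s)^2=1-28s^2+12s^3-9s^4\ge1-28s^2$, we obtain
$\|p\|^2\le28\|sp\|^2+4h_T^2\|s\nabla p\|^2$. We apply this to $p-c$ and use \eqref{PW} with
$\phi=s^2$. In view of $4+28/\pi^2<7$, the result is
\begin{equation} \label{improved}
   \min_{c\in\R}\|p-c\|^2\le7\,(h_T/r_T)^2\,\|\delta\nabla p\|^2.
\end{equation}

{\bf 2.} Let $\|\cdot\|_{-1}$ be the norm dual to $\|\nabla\cdot\|$ on $H^1_0(T;\R^3)$.
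Given $q\in L_2(T)$ with mean zero, we define $v\in H^1_0(T;\R^3)$ by
\[
   (\nabla v,\nabla\varphi)=(\div v,\div\varphi)+(\curl v,\curl\varphi)=(q,\div\varphi)
   \quad\forall\varphi\in H^1_0(T;\R^3).
\]
Then $\|\nabla v\|=\|\nabla q\|_{-1}$. The function $p:=q-\div v$ has mean zero and satisfies
$(p,\div\varphi)=(\curl v,\curl\varphi)$. Testing with gradients shows that $p$ is harmonic.
For $0<\epsilon<r_T$ we may therefore select $\varphi=\delta_\epsilon^2\nabla p$ with
$\delta_\epsilon:=\max\{\delta-\epsilon,0\}$ and find that
\[
   \|\delta_\epsilon\nabla p\|^2=-2(\curl v,\delta_\epsilon\nabla\delta_\epsilon\times\nabla p)
   \le2\|\curl v\|\,\|\delta_\epsilon\nabla p\|.
\]
The set $\{\delta>\epsilon\}$ is a tetrahedron similar to $T$ with distance function
$\delta_\epsilon$. We apply \eqref{improved} there and let $\epsilon\to0$. This gives
$\|p\|^2\le28(h_T/r_T)^2\|\curl v\|^2$, and the Cauchy--Schwarz inequality yields
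\begin{equation} \label{Necas}
   \|q\|^2\le\bigl(\|\div v\|+\|p\|\bigr)^2\le\bigl(1+28(h_T/r_T)^2\bigr)\|\nabla q\|_{-1}^2.
\end{equation}

{\bf 3.} Let $u\in H^1(T;\R^3)$. After subtracting a rigid motion we can assume that
$\psi:=\curl u$ has mean zero. The derivative $\partial\psi/\partial x_l$ is twice the curl of the
$l$-th column of $\strain{u}$, so that
\[
   \sum_{m=1}^3\|\nabla\psi_m\|_{-1}^2=\sum_{l=1}^3\|\partial\psi/\partial x_l\|_{-1}^2
   \le4\|\strain{u}\|^2.
\]
An application of \eqref{Necas} to the components of $\psi$ shows that
\[
   \|\nabla u\|^2=\|\strain{u}\|^2+\tfrac12\|\psi\|^2
   \le\bigl(3+56(h_T/r_T)^2\bigr)\|\strain{u}\|^2.
\]
The assertion follows because $h_T/r_T\ge4$ and $56+3/16<(15/2)^2$.
\end{proof}

\section{Guaranteed bounds} \label{sec_bounds}

We return to the model problem. Let $\mesh$ be any partition of $\Omega$ into tetrahedra, with no
assumption on their shape. For $k\ge1$, let $U_h$ be the space of discontinuous piecewise
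polynomial vector fields of degree $k$, with $L_2$-projection $\Pi_h$. The conforming stresses are
\[
   \Sigma:=\{\tau\in L_2(\Omega;\Sym);\;\div\tau\in L_2(\Omega;\R^3),\
   (\tau,\strain{v})_\Omega+(\div\tau,v)_\Omega=0\ \forall v\in V\},
\]
with norm $\|\tau\|_{\Comp}:=(\Comp\tau,\tau)_\Omega^{1/2}$. We consider a finite-dimensional
space $\Sigma_h\subset\Sigma$ with $\div\Sigma_h\subset U_h$. An example on regular meshes is
given by the Hu--Zhang elements of degree $k+1\ge4$ \cite{HuZ_15}. The mixed eigenvalue problem
reads as follows.
\emph{Find $\Lambda_h\in\R$, $\sigma_h\in\Sigma_h$, and $u_h\in U_h\setminus\{0\}$ such that}
\begin{subequations} \label{mixed}
\begin{alignat}{2}
   (\Comp\sigma_h,\tau)_\Omega+(u_h,\div\tau)_\Omega&=0&&\forall\tau\in\Sigma_h,\label{mixeda}\\
   -(\div\sigma_h,v)_\Omega&=\Lambda_h(u_h,v)_\Omega\quad&&\forall v\in U_h.
\end{alignat}
\end{subequations}
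Equation \eqref{mixeda} defines a linear map $u_h\mapsto\sigma_h(u_h)$. The eigenvalues
$0\le\Lambda_{1,h}\le\Lambda_{2,h}\le\ldots$ of \eqref{mixed} are those of the quadratic form
$\|\sigma_h(\cdot)\|_{\Comp}^2$ on $U_h$.

The form of the eigenvalue bound below is due to Gallistl \cite{Gallistl_23}, and that of the error
bound to Prager \& Synge \cite{PragerS_47}. Theorem~\ref{thm_CP} supplies their constants.

\begin{theorem}[guaranteed bounds] \label{thm_bounds}
(i) For $j=1,\ldots,\dim U_h$ we have
\[
   \frac{\Lambda_{j,h}}{1+\delta_h^2\Lambda_{j,h}}\le\Lambda_j\qquad\text{with}\qquad
   \delta_h^2:=\frac1{8\mu k}\max_{T\in\mesh}\frac{h_T^4}{\varrho_T^2}.
\]
(ii) Let $u$ solve \eqref{source} with $f\in L_2(\Omega;\R^3)$. Any $v\in V$ and
$\tau\in\Sigma$ with $-\div\tau=\Pi_hf$ satisfy
\[
   a(u-v,u-v)^{1/2}\le\|\tau-\CC\strain{v}\|_{\Comp}
   +\Bigl(\frac1{8\mu k}\sum_{T\in\mesh}h_T^4\,\|J_T^{-1/2}(f-\Pi_hf)\|_T^2\Bigr)^{1/2}.
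\]
\end{theorem}

\begin{proof}
Estimate \eqref{Jackson} and $2\mu\|\strain{z}\|_\Omega^2\le a(z,z)$ imply that
\begin{equation} \label{global}
   \sum_{T\in\mesh}h_T^{-4}\|J_T^{1/2}(z-\Pi_hz)\|_T^2\le\frac{a(z,z)}{8\mu k},\qquad
   \|z-\Pi_hz\|_\Omega^2\le\delta_h^2\,a(z,z)\qquad\forall z\in V.
\end{equation}

(i) For $z\in V$ and $\sigma_h:=\sigma_h(\Pi_hz)$, the inclusions $\div\Sigma_h\subset U_h$ and
$\Sigma_h\subset\Sigma$ give $\|\sigma_h\|_{\Comp}^2=(\strain{z},\sigma_h)_\Omega$, and so
$\|\sigma_h\|_{\Comp}^2\le a(z,z)$. In the span of the first $j$ eigenfunctions of \eqref{evp}
there is $z\neq0$ such that $\Pi_hz$ is orthogonal to the first $j-1$ discrete eigenfunctions.
It satisfies $\Lambda_{j,h}\|\Pi_hz\|_\Omega^2\le\|\sigma_h\|_{\Comp}^2$. With \eqref{global} we
conclude that
\[
   \Lambda_{j,h}\|z\|_\Omega^2\le(1+\delta_h^2\Lambda_{j,h})\,a(z,z)
   \le(1+\delta_h^2\Lambda_{j,h})\,\Lambda_j\|z\|_\Omega^2.
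\]

(ii) The error $z:=u-v$ satisfies
\[
   a(z,z)=(\tau-\CC\strain{v},\strain{z})_\Omega+(f-\Pi_hf,z-\Pi_hz)_\Omega.
\]
The Cauchy--Schwarz inequality and the first estimate in \eqref{global} prove the statement.
\end{proof}

The constants in both bounds are independent of $\lambda$, of $\Omega$, and of the boundary
conditions. Their evaluation requires one symmetric $3\times3$ matrix per element.
Stability of the pair $(\Sigma_h,U_h)$ matters for the quality of the bounds
but not for their validity.

\section{Examples} \label{sec_ex}

Table~\ref{tab} lists the upper bound $\sqrt{c_n}\,h_T/(2\varrho_T)$ for $C_P(T)/h_T$ from
\eqref{CP}, rounded up. The unit tetrahedron is spanned by the origin and the Cartesian unit
vectors. The Kuhn tetrahedron has the vertices $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,1,1)$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
element & $h_T^2/\varrho_T^2$ & bound for $C_P(T)/h_T$\\
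\hline
equilateral triangle     & $2$           & $0.55$\\
right isosceles triangle & $6$           & $0.95$\\
regular tetrahedron      & $2$           & $0.68$\\
unit tetrahedron         & $8$           & $1.35$\\
Kuhn tetrahedron         & $6+3\sqrt2$   & $1.53$\\
\hline
\end{tabular}
\caption{Upper bounds for the Korn--Poincar\'e constant.}
\label{tab}
\end{table}

To assess the overestimation, consider once more the regular tetrahedron from the proof of
Proposition~\ref{prop_opt}(ii), with $h_T=2\sqrt2$ and coordinates $(x,y,z)$. The twisting field
$u=(yz,-xz,0)^\top$ is orthogonal to $\RM$ by symmetry. The mean values of $x^2$ and $x^2y^2$ on
$T$ are $1/5$ and $1/21$, so that $\|u\|_T^2=2|T|/21$ and $\|\strain{u}\|_T^2=|T|/5$. Therefore,
\[
   0.24\,h_T\le C_P(T)\le0.68\,h_T.
\]
For the same element, the detour $C_P(T)\le C_K(T)h_T/\pi$ through Theorem~\ref{thm_CK} only gives
$11.7\,h_T$. This illustrates the benefit of estimating the displacement directly by the strain.

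\end{document}
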